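\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition} \newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain} \newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\title{Branch points and sharp exponents for the commutativity of flows of rough vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

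\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be bounded vector fields with bounded divergence and $[X,Y]=0$. For $\BV$ fields in the plane, we prove that the flows commute if and only if a certain discrete set of branch points is empty. This is the case as soon as one of the two fields is continuous or belongs to $W^{1,2}_\loc$. The result strengthens a theorem of Rebucci and Zizza \cite{RZ} and settles their question on $\BV$ fields in the plane. In dimension $n\ge3$, we prove that the flows commute when $X\in W^{1,p}_\loc$, $Y\in W^{1,q}_\loc$ and $\frac1p+\frac1q\le1$. For every other pair $(p,q)$ and every $\alpha<1$ we construct divergence-free counterexamples of class $C^{0,\alpha}$. The case $p=q$, with no continuity requirement, is due to Bianchini and Talamini \cite{BT}.
\end{abstract}

\medskip
\noindent Keywords: Lie bracket, Regular Lagrangian Flows, $\BV$ vector fields, quasiregular maps.

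\medskip
\noindent MSC2020: 34A36, 35Q49, 37C10, 30C62.

\section{Introduction}

This paper determines how much regularity is needed for a vanishing Lie bracket to force two flows to commute. If $X,Y$ are smooth bounded vector fields on $\R^n$, with flows $\phi^X_t,\phi^Y_s$, and $[X,Y]=DY\,X-DX\,Y$, then
\begin{equation}\label{eq:classical}
\phi^X_t\circ\phi^Y_s=\phi^Y_s\circ\phi^X_t\quad\forall t,s\in\R\qquad\iff\qquad [X,Y]=0 .
\end{equation}
We call a vector field \emph{admissible} if it belongs to $\BV_\loc(\R^n,\R^n)\cap L^\infty(\R^n,\R^n)$ and has bounded divergence. Such a field has a unique Regular Lagrangian Flow \cite{DL,Am}, and the bracket of two admissible fields is a well-defined distribution. We say that the flows \emph{commute} if, for every $t,s$, the identity on the left of \eqref{eq:classical} holds almost everywhere. Commuting flows always have vanishing bracket \cite{CT,RZ}, so the problem is the converse.

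The converse was proved in \cite{RS} for locally Lipschitz fields, and in \cite{RST,CT} when one field is Lipschitz and the other is Sobolev; see \cite{Bo} for an extension to currents. In \cite{CT} it was also proved for two Sobolev fields, under a differentiability assumption on one of the flows. Building on \cite{Ma}, Rebucci and Zizza \cite[Theorem 1.8]{RZ} removed this assumption in the plane, when \emph{both} fields are Sobolev and continuous. They left the $\BV$ case open and suggested that a geometric analysis might also help in higher dimension.

The best result known to us is that of Bianchini and Talamini \cite{BT}. They prove \eqref{eq:classical} in every dimension when \emph{both} fields are in $W^{1,2}_\loc$. They also observe that it fails in $W^{1,p}_\loc$ for $p<2$, by an example which goes back to Nelson \cite{Ne}:
\begin{equation}\label{eq:nelson}
U(\rho e^{i\theta})=\rho e^{2i\theta},\qquad X=(DU)^{-1}e_1,\qquad Y=(DU)^{-1}e_2 .
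\end{equation}
These fields are bounded and divergence-free, and they are discontinuous at the origin.

\bigskip

The geometric picture behind our results is the following. Where $X$ and $Y$ are linearly independent and $[X,Y]=0$, the two times $(t,s)$ act as flat coordinates, and commutativity is lost when these coordinates branch, as in \eqref{eq:nelson}. In the plane, we show that this is the only possible obstruction, and that a branch point forces both fields to oscillate. In $\R^3$ the branch points form a curve. By folding this curve at infinitely many scales we make both fields vanish on it, so that the oscillation disappears while the branching remains.

\subsubsection*{The planar case}
Let $X,Y$ be admissible fields on $\R^2$ with $[X,Y]=0$, and let $M=(X|Y)$ be the matrix with columns $X,Y$. As observed in \cite{RZ}, $J=\det M$ is Lipschitz, and $X/J$, $Y/J$ are divergence-free in the open set $\Omega=\{J\ne0\}$. Equivalently, near every point of $\Omega$ there is a Lipschitz map $U$, unique up to an additive constant, such that
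\begin{equation}\label{eq:potential}
DU=M^{-1}\qquad\text{a.e.}
\end{equation}

\begin{definition}
We call $U$ a \emph{potential} of $(X,Y)$. A point $x_0\in\Omega$ is a \emph{branch point} if $U$ is not injective in any neighbourhood of $x_0$.
\end{definition}

Our first main result characterizes commutativity in the whole $\BV$ class. We write $Z_{x_0,r}$ for the mean of $Z$ on $B_r(x_0)$.

\begin{theorem}\label{thm:plane}
Let $X,Y$ be admissible vector fields on $\R^2$. Then
\[
\text{the flows commute}\quad\iff\quad [X,Y]=0\ \text{ and there are no branch points.}
\]
Moreover, if $[X,Y]=0$, the branch points form a discrete, relatively closed subset of $\Omega$, and at every branch point $x_0$
\begin{equation}\label{eq:osc}
\liminf_{r\to0}\fint_{B_r(x_0)}|Z-Z_{x_0,r}|\,dx>0\qquad\text{both for $Z=X$ and for $Z=Y$.}
\end{equation}
\end{theorem}

By the Poincar\'e inequality, \eqref{eq:osc} is impossible for $Z\in W^{1,2}_\loc(\R^2,\R^2)$. Hence we obtain the following statement. It contains both \cite[Theorem 1.8]{RZ} and the planar case of the commutativity theorem of \cite{BT}, and it asks nothing of the second field beyond admissibility.

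\begin{corollary}\label{cor:plane}
Let $X,Y$ be admissible vector fields on $\R^2$. Assume that one of them is continuous, or belongs to $W^{1,2}_\loc$, or more generally has locally vanishing mean oscillation. Then the flows commute if and only if $[X,Y]=0$.
\end{corollary}

We keep from \cite{RZ} the splitting of the plane into $\{J\neq0\}$ and $\{J=0\}$, but we treat both regions differently. On the first we use that $U$ is quasiregular, so no regularity theory for the flow is needed. The link between the regularity of $DU$ and the local injectivity of $U$ is classical in geometric function theory, see \cite{MRV,HKi,HKe}, and our blow-up proof of \eqref{eq:osc} is in the spirit of those works. On the second region we prove that $\ker M$ is transported by both flows. This replaces the Gronwall argument of \cite{RZ}, which needs Sobolev regularity.

\subsubsection*{Conjugate exponents}
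In higher dimension the regularity of one field can be traded against that of the other.

\begin{theorem}\label{thm:conj}
Let $n\ge2$ and $1<p,q<\infty$ with $\frac1p+\frac1q=1$. Let $X,Y\in W^{1,1}_\loc(\R^n,\R^n)$ be admissible, and assume that for every ball $B$
\begin{equation}\label{eq:grand}
\liminf_{\varepsilon\to0^+}\ \varepsilon\int_B\Big(|DX|^{p(1-\varepsilon)}+|DY|^{q(1-\varepsilon)}\Big)dx=0 .
\end{equation}
Then the flows commute if and only if $[X,Y]=0$. In particular, this holds if $X\in W^{1,p}_\loc$ and $Y\in W^{1,q}_\loc$.
\end{theorem}

Conditions of the type \eqref{eq:grand} come from the theory of Jacobians \cite{IS}. By dominated convergence, \eqref{eq:grand} holds whenever $|DX|^p/\log(e+|DX|)$ and $|DY|^q/\log(e+|DY|)$ are locally integrable. Thus Theorem \ref{thm:conj} goes beyond \cite{BT} also for $p=q=2$. In that case the quantity in \eqref{eq:grand} is finite for the example \eqref{eq:nelson}, so ``$=0$'' cannot be weakened to ``$<\infty$''.

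The proof builds on the method of \cite{BT}, which combines a dyadic subdivision of the commutator with a Lipschitz truncation. We add two ingredients. The two times are subdivided at different rates, and the stretching is controlled on average over all scales rather than at each single scale.

\subsubsection*{Continuous vector fields in higher dimension}
Our last result shows that the range of exponents in Theorem \ref{thm:conj} is optimal, and that the theorem of \cite{RZ} has no analogue for $n\ge3$, even for H\"older fields.

\begin{theorem}\label{thm:example}
Let $n\ge3$, $\alpha\in(0,1)$ and $1\le p,q<\infty$ with $\frac1p+\frac1q>1$. There exist bounded divergence-free vector fields
\[
X\in C^{0,\alpha}(\R^n,\R^n)\cap W^{1,p}_\loc,\qquad Y\in C^{0,\alpha}(\R^n,\R^n)\cap W^{1,q}_\loc,
\]
smooth outside a closed null set, such that $[X,Y]=0$ and, for every $t,s>0$, the maps $\phi^X_t\circ\phi^Y_s$ and $\phi^Y_s\circ\phi^X_t$ differ on a set of positive measure.
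\end{theorem}

The value $\alpha=1$ is excluded by \cite{RS}. The construction starts from an anisotropic version of \eqref{eq:nelson}. The idea of placing the degeneracy on a wild curve is borrowed from Whitney's example of a function which is not constant on an arc of critical points \cite{Wh}.

Together, these results settle the problem in the scale of Sobolev spaces.

\begin{corollary}\label{cor:table}
Let $p,q\in[1,\infty]$. The equivalence \eqref{eq:classical} holds for all admissible $X\in W^{1,p}_\loc$, $Y\in W^{1,q}_\loc$ on $\R^n$ exactly in the following cases:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
 & no further assumption & $X,Y$ continuous\\ \hline
$n=2$ & $\max\{p,q\}\ge2$ & all $p,q$\\
$n\ge3$ & $\frac1p+\frac1q\le1$ & $\frac1p+\frac1q\le1$
\end{tabular}
\end{center}
\end{corollary}

Indeed, the first row follows from Corollary \ref{cor:plane} and \eqref{eq:nelson}. The second follows from Theorem \ref{thm:example} and from Theorem \ref{thm:conj}, after lowering the exponents if necessary. The only exception is $\{p,q\}=\{1,\infty\}$, where one flow is locally Lipschitz and \cite[Theorem 1.1]{CT} applies.

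\subsubsection*{Outline of the paper}
Section \ref{S:prelim} recalls the tools we need. Theorems \ref{thm:plane}, \ref{thm:conj} and \ref{thm:example} are proved in Sections \ref{S:plane}, \ref{S:conj} and \ref{S:example} respectively. These three sections can be read independently.

\section{Preliminaries}\label{S:prelim}

We denote the Lebesgue measure of a set $A$ by $\Leb^n(A)$ or $|A|$, and we put $\nabla^\perp=(-\partial_2,\partial_1)$. Given two admissible fields, we set
\[
V=\|X\|_\infty+\|Y\|_\infty,\qquad L=\|\dive X\|_\infty+\|\dive Y\|_\infty .
\]

\subsection{BV functions}
We refer to \cite[Chapter 3]{AFP} for the following facts. Let $f\in\BV_\loc\cap L^\infty$ be vector-valued. On the jump set, with normal $\nu$ and traces $f^\pm$, we put $f_\theta=(1-\theta)f^-+\theta f^+$ for $\theta\in[0,1]$. At points of approximate continuity, $f_\theta$ denotes the approximate limit. This defines $f_\theta$ up to an $\mathcal H^{n-1}$-null set, and derivatives of $\BV$ functions do not charge such sets. The precise representative is $f^*=f_{1/2}$, and the jump part of $Df$ is $(f^+-f^-)\otimes\nu\,\mathcal H^{n-1}$. For $\beta\in C^1$, Vol'pert's chain rule reads
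\begin{equation}\label{eq:volpert}
D\big(\beta(f)\big)=\Big(\int_0^1 d\beta(f_\theta)\,d\theta\Big)Df .
\end{equation}
In particular $D(fg)=f^*Dg+g^*Df$ for scalar $f,g\in\BV_\loc\cap L^\infty$.

For admissible $X,Y$ and $f\in L^\infty$ we define the distributions
\[
X\cdot\nabla f=\dive(fX)-f\dive X,\qquad [X,Y]=X\cdot\nabla Y-Y\cdot\nabla X,
\]
acting componentwise. This is the bracket of \cite{RZ}, and for Sobolev fields it agrees with the pointwise one. By the product rule,
\begin{equation}\label{eq:directional}
X\cdot\nabla f=Df\,X^*\qquad\text{for }f\in\BV_\loc\cap L^\infty .
\end{equation}

\subsection{Regular Lagrangian Flows}
A \emph{Regular Lagrangian Flow} (RLF) of $X$ is a map $\phi^X:\R\times\R^n\to\R^n$ with two properties. For a.e.\ $x$, the curve $t\mapsto\phi^X_t(x)$ is an absolutely continuous integral curve of $X$ starting at $x$. Moreover, $(\phi^X_t)_\sharp\Leb^n\le C_T\Leb^n$ for $|t|\le T$.

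\begin{theorem}[\cite{DL,Am}]\label{thm:RLF}
An admissible field $X$ has an RLF, unique up to null sets. It satisfies $\phi^X_{t+s}=\phi^X_t\circ\phi^X_s$ a.e.\ and $(\phi^X_t)_\sharp\Leb^n\le e^{|t|\|\dive X\|_\infty}\Leb^n$. If $f\in L^\infty$ and $X\cdot\nabla f=0$, then $f\circ\phi^X_t=f$ a.e., for every $t$.
\end{theorem}

By a \emph{word} we mean a finite composition of maps $\phi^X_t$ and $\phi^Y_s$. Its \emph{duration} is the sum of the absolute values of the times involved. A word $w$ of duration at most $T$ satisfies
\begin{equation}\label{eq:word}
|w(x)-x|\le VT\quad\text{a.e.},\qquad w_\sharp\Leb^n\le e^{LT}\Leb^n .
\end{equation}
Thus any property which holds a.e.\ also holds at $w(x)$ for a.e.\ $x$. By Fubini's theorem, it also holds at $\phi^X_t(w(x))$ for a.e.\ $x$ and a.e.\ $t$. We use this without further comment.

\begin{proposition}[{\cite[Proposition 1.10]{RZ}}]\label{prop:necessary}
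If the flows of two admissible fields on $\R^n$ commute, then $[X,Y]=0$.
\end{proposition}

\subsection{Planar quasiregular maps}
We use Sto\"ilow's factorization theorem \cite[Section 5.5]{AIM} in the following local form.

\begin{theorem}\label{thm:stoilow}
Let $D\subset\R^2\simeq\mathbb C$ be a disc and let $U:D\to\mathbb C$ be Lipschitz, with $\det DU\ge c>0$ a.e. For every $x_0\in D$ there are an integer $k(x_0)\ge1$ and an orientation-preserving homeomorphism $\zeta$, from a neighbourhood $O$ of $x_0$ onto a disc centred at $\zeta(x_0)=0$, such that
\begin{equation}\label{eq:normal}
U-U(x_0)=\zeta^{k(x_0)}\qquad\text{in }O .
\end{equation}
\end{theorem}

If $\det DU\le-c<0$, the same holds with $\zeta$ orientation-reversing. In both cases $U$ is locally injective at $x_0$ if and only if $k(x_0)=1$, and the points with $k\geq2$ form a discrete closed subset of $D$. All local indices have the same sign. Hence, for every disc $D'\Subset D$ containing $x_0$ with $U(x_0)\notin U(\partial D')$,
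\begin{equation}\label{eq:degree}
|\deg(U,D',U(x_0))|\ge k(x_0).
\end{equation}

\subsection{Maximal functions}
Let $Q$ be a ball and $X\in W^{1,1}_\loc$. Let $g_X$ be a suitable dimensional multiple of the Hardy--Littlewood maximal function of $|DX|\one_{5Q}$, set equal to $+\infty$ on a suitable null set. Then
\begin{equation}\label{eq:maximal}
|X(x)-X(y)|\le\big(g_X(x)+g_X(y)\big)|x-y|\qquad\text{for }x\neq y\text{ in }Q .
\end{equation}
Moreover $\|g_X\|_{L^r(\R^n)}\le C\|DX\|_{L^r(5Q)}$, with $C$ uniform for $r$ in compact subsets of $(1,\infty)$. The use of \eqref{eq:maximal} along trajectories goes back to \cite{CDL}.

\section{Planar BV vector fields}\label{S:plane}

Throughout this section $X,Y$ are admissible, $[X,Y]=0$ and $M=(X|Y)$.

\subsection{Analysis of the set where $X$ and $Y$ are parallel}
The two results of this subsection hold in $\R^n$ for every $n$. Let $P(x)$ be the orthogonal projection of $\R^2$ onto $\ker M(x)$.

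\begin{proposition}\label{prop:kernel}
We have $X\cdot\nabla P=Y\cdot\nabla P=0$. Consequently $P\circ\phi^X_t=P\circ\phi^Y_s=P$ a.e., for all $t,s$.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider $X$. Let $\mu=|DM|$ and write $DX=A\mu$, $DY=B\mu$, with $A,B$ bounded. By \eqref{eq:directional}, the equation $[X,Y]=0$ means that $BX^*=AY^*$ $\mu$-a.e. Therefore
\[
X\cdot\nabla M=(AX^*|BX^*)\,\mu=AM^*\mu .
\]
We claim that, $\mu$-a.e., $AM^*=AM_\theta$ for all $\theta\in[0,1]$. Outside the jump set of $M$ this is trivial. On the jump set, $A$ is a multiple of $(X^+-X^-)\otimes\nu$, while $\nu^T(M^+-M^-)=0$ because $\dive X$ and $\dive Y$ have no jump part. This proves the claim. By \eqref{eq:volpert} and \eqref{eq:directional}, for every $\beta\in C^1$,
\begin{equation}\label{eq:chain}
X\cdot\nabla\beta(M)=\Big(\int_0^1d\beta(M_\theta)[AM_\theta]\,d\theta\Big)\mu .
\end{equation}

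For an $n\times2$ matrix $H$ and $\varepsilon>0$, set
\[
\beta_\varepsilon(H)=\varepsilon(\varepsilon I+H^TH)^{-1},\qquad N_\varepsilon(H)=\sqrt\varepsilon\,H(\varepsilon I+H^TH)^{-1}.
\]
Then $\|\beta_\varepsilon\|\le1$, and $\beta_\varepsilon(H)$ converges to the projection onto $\ker H$ as $\varepsilon\to0$. Differentiating the inverse gives
\[
d\beta_\varepsilon(H)[AH]=-N_\varepsilon(H)^T(A+A^T)N_\varepsilon(H).
\]
The singular values of $N_\varepsilon(H)$ are $\sqrt\varepsilon\,\sigma/(\varepsilon+\sigma^2)$, where $\sigma$ ranges over those of $H$. They are at most $1/2$ and tend to $0$ for each fixed $H$. By dominated convergence, the right-hand side of \eqref{eq:chain} with $\beta=\beta_\varepsilon$ tends to $0$ locally in total variation. The left-hand side tends to $X\cdot\nabla P$ in the sense of distributions. Thus $X\cdot\nabla P=0$, and we conclude by Theorem \ref{thm:RLF}.
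\end{proof}

\begin{proposition}\label{prop:parallel}
For all $t,s$ we have $\phi^X_t\circ\phi^Y_s=\phi^Y_s\circ\phi^X_t$ a.e.\ in $\{\rank M\le1\}$.
\end{proposition}

\begin{proof}
We split this set into $S_0=\{M=0\}$ and
\[
S_1=\{X\ne0,\ Y=aX\text{ with }|a|\le1\},\qquad S_2=\{Y\ne0,\ X=aY\text{ with }|a|<1\}.
\]
These sets and the coefficient $a$ are determined by $P$. By Proposition \ref{prop:kernel}, they are invariant under both flows. Almost every trajectory starting in $S_0$ lies in $S_0$ for a.e.\ time, hence it is constant, and the statement holds in $S_0$. The sets $S_1$ and $S_2$ are treated in the same way, so we only consider $S_1$.

Redefine $a=0$ outside $S_1$ and put $\psi_s(x)=\phi^X_{a(x)s}(x)$. Let $a_j\to a$ be simple functions of $a$ with $|a_j|\le1$, and put $\psi^j_s(x)=\phi^X_{a_j(x)s}(x)$. The finitely many level sets of $a_j$ are invariant under $\phi^X$. Arguing on each of them, we get
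\[
(\psi^j_s)_\sharp\Leb^n\le e^{L|s|}\Leb^n,\qquad \psi^j_s\circ\phi^X_t=\phi^X_t\circ\psi^j_s\quad\text{a.e.}
\]
Since $\psi^j_s\to\psi_s$ a.e., the first bound holds for $\psi_s$ as well. By this uniform bound and Lusin's theorem, $\phi^X_t\circ\psi^j_s\to\phi^X_t\circ\psi_s$ locally in measure. Hence
\begin{equation}\label{eq:psi}
\psi_s\circ\phi^X_t=\phi^X_t\circ\psi_s\qquad\text{a.e.}
\end{equation}

For a.e.\ $x\in S_1$ we have $Y(\phi^X_r(x))=a(x)X(\phi^X_r(x))$ for a.e.\ $r$. If $a(x)\neq0$, it follows that $s\mapsto\psi_s(x)$ is an integral curve of $Y$. The same is true if $a(x)=0$, since then the curve is constant and $Y(x)=0$. So the map equal to $\psi_s$ on $S_1$ and to $\phi^Y_s$ elsewhere is an RLF of $Y$. By uniqueness, $\psi_s=\phi^Y_s$ a.e.\ in $S_1$. As $S_1$ is invariant, \eqref{eq:psi} gives the conclusion.
\end{proof}

\subsection{Analysis of the set where $X$ and $Y$ are independent}
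We now take $n=2$, $J=\det M$ and $\Omega=\{J\ne0\}$. The identities in the next lemma are those of \cite{RZ}. We include the short proof, which does not use Sobolev regularity.

\begin{lemma}\label{lem:potential}
The function $J$ has a Lipschitz representative, and every disc $D\Subset\Omega$ carries a Lipschitz potential $U$. For a.e.\ $x\in\Omega$ and all $t$,
\begin{equation}\label{eq:J}
|J(\phi^X_t(x))|\ge e^{-L|t|}|J(x)|,\qquad |J(\phi^Y_t(x))|\ge e^{-L|t|}|J(x)| .
\end{equation}
Moreover, for a.e.\ $x$, as long as the trajectories lie in the domain of a potential,
\begin{equation}\label{eq:lift}
\frac d{dt}U(\phi^X_t(x))=e_1,\qquad\frac d{ds}U(\phi^Y_s(x))=e_2 .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the definition of the bracket, we find
\[
0=[X,Y]=\nabla^\perp J-(\dive X)Y+(\dive Y)X .
\]
So $J$ is Lipschitz. Taking the determinant with $X$ and with $Y$ gives
\[
X\cdot\nabla J=J\dive X,\qquad Y\cdot\nabla J=J\dive Y .
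\]
Hence $X/J$ and $Y/J$ are divergence-free in $\Omega$. This says that the rows $(Y_2,-Y_1)/J$ and $(-X_2,X_1)/J$ of $M^{-1}$ are curl-free, which gives $U$.

Almost every trajectory is, for a.e.\ time, at a point where $J$ and $U$ are differentiable and satisfy the equations above. Here it is enough to consider countably many discs covering $\Omega$. The chain rule then gives \eqref{eq:lift} and, by Gronwall's lemma, \eqref{eq:J}.
\end{proof}

Since $\det DU=1/J$, Theorem \ref{thm:stoilow} applies to every potential. The branch points are those with $k(x_0)\ge2$.

\begin{proposition}\label{prop:branch}
The flows commute a.e.\ in $\Omega$ if and only if there are no branch points.
\end{proposition}

\begin{proof}
Assume that there are no branch points. Fix $t,s$ and a compact set $K_0\subset\Omega$, and let $T=|t|+|s|$. The set
\[
K=\Big\{y:\ \operatorname{dist}(y,K_0)\le VT,\ |J(y)|\ge e^{-LT}\min_{K_0}|J|\Big\}
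\]
is a compact subset of $\Omega$. By \eqref{eq:word} and \eqref{eq:J}, every word of duration at most $T$ maps a.e.\ point of $K_0$ into $K$. By compactness, there is $\delta>0$ such that $B_\delta(y)$ carries an injective potential for every $y\in K$.

Choose an integer $N>VT/\delta$ and let $a=\phi^X_{t/N}$, $b=\phi^Y_{s/N}$. For a.e.\ $y\in K$, the two paths leading from $y$ to $a(b(y))$ and to $b(a(y))$ stay in $B_\delta(y)$. By \eqref{eq:lift}, $U$ takes the value $U(y)+(t,s)/N$ at both endpoints. Therefore $a\circ b=b\circ a$ a.e.\ in $K$. The word $a^Nb^N$ is turned into $b^Na^N$ by $N^2$ exchanges of adjacent letters. For a.e.\ $x\in K_0$ each exchange takes place at a point of $K$, so $a^Nb^N(x)=b^Na^N(x)$.

Conversely, let $x_0$ be a branch point. Take $O$, $\zeta$ and $k=k(x_0)\ge2$ as in \eqref{eq:normal}, with $U(x_0)=0$. Let $\delta>0$ be so small that $[-\delta,\delta]^2$ lies in the open disc $U(O)$, and consider the nonempty open set
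\[
A=\{x\in O:\ U(x)\in(-\delta,0)^2\}.
\]
For a.e.\ $x\in A$, follow the two paths leading to $\phi^X_\delta(\phi^Y_\delta(x))$ and to $\phi^Y_\delta(\phi^X_\delta(x))$. As long as they stay in $O$, their images under $U$ run along the two halves of the boundary of the square $U(x)+[0,\delta]^2$. Since $O\cap U^{-1}([-\delta,\delta]^2)$ is compact, they never leave $O$.

The square contains $0$ in its interior. If the two paths had the same endpoint, they would form a loop along which $\zeta\ne0$ and $\zeta^k$ has winding number $\pm1$. This is impossible for $k\ge2$. So the flows fail to commute at a.e.\ point of $A$.
\end{proof}

\begin{proposition}\label{prop:blowup}
Every branch point satisfies \eqref{eq:osc}.
\end{proposition}

\begin{proof}
By symmetry we consider $Z=X$. Let $x_0\in\Omega$ and suppose that the lower limit in \eqref{eq:osc} vanishes. Since $X$ is bounded, there are $r_j\to0$ and $\xi\in\R^2$ such that $X^j=X(x_0+r_j\,\cdot)\to\xi$ in $L^1(B_1)$. The maps
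\[
U^j=\frac{U(x_0+r_j\,\cdot)-U(x_0)}{r_j}
\]
are equi-Lipschitz. Along a subsequence they converge uniformly on $B_1$ to a Lipschitz map $U^\infty=(u,v)$, and $DU^j\to DU^\infty$ weakly$^*$ in $L^\infty$. We pass to the limit in $DU^jX^j=e_1$ and, by the weak continuity of the Jacobian, in $\det DU^j=1/J(x_0+r_j\,\cdot)$. This gives
\[
\partial_\xi u=1,\qquad\partial_\xi v=0,\qquad\det DU^\infty=1/J(x_0)\qquad\text{a.e.\ in }B_1 .
\]
In particular $\xi\ne0$. If $e$ is a vector with $\det(\xi|e)=1$, then $\partial_ev=\det DU^\infty=1/J(x_0)$. Thus $v$ is a nonzero linear function, whose level sets are the lines parallel to $\xi$. On each of these lines $u$ is strictly increasing. Hence $U^\infty$ is injective on $B_1$, and $|\deg(U^\infty,B_{1/2},0)|=1$. By uniform convergence the same holds for $U^j$ when $j$ is large, and \eqref{eq:degree} gives $k(x_0)=1$.
\end{proof}

We can now put the two regions together.

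\begin{proof}[Proof of Theorem \ref{thm:plane}]
By Proposition \ref{prop:necessary} we may assume that $[X,Y]=0$. Up to a null set, $\R^2\setminus\Omega=\{\rank M\le1\}$, and there the flows commute by Proposition \ref{prop:parallel}. The equivalence then follows from Proposition \ref{prop:branch}. The last two assertions follow from Theorem \ref{thm:stoilow} and Proposition \ref{prop:blowup}.
\end{proof}

\section{Sobolev vector fields with conjugate exponents}\label{S:conj}

In this section $X,Y$ satisfy the assumptions of Theorem \ref{thm:conj} and $[X,Y]=0$. After changing the signs of the fields, it suffices to consider times $t,s>0$. We fix $t,s$ and $R>0$, and we set
\[
B=B_R,\qquad B'=B_{R+V(t+s)},\qquad Q=B_{R+2V(t+s)+1}.
\]
All trajectories considered below stay in $Q$. Let $g_X,g_Y$ be the functions in \eqref{eq:maximal} for this ball. The constants $C$ may depend on $n,p,q,t,s,R,V,L$, and on nothing else.

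We start with a version of the short-time estimate of \cite[Section 2]{BT} in which the two fields are truncated at different levels.

\begin{lemma}\label{lem:short}
Let $0<\tau\le t$, $0<h\le s$ and $\mathcal D=\{g_X>1/\tau\}\cup\{g_Y>1/h\}$. Then
\[
\int_{B'}\big|\phi^X_\tau\circ\phi^Y_h-\phi^Y_h\circ\phi^X_\tau\big|\,dx\le C(\tau+h)\,|\mathcal D| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:maximal} and Kirszbraun's theorem, there is a $(2/\tau)$-Lipschitz field $X'$ on $\R^n$, with $|X'|\le\|X\|_\infty$, which agrees with $X$ on $Q\setminus\mathcal D$. Similarly, there is a $(2/h)$-Lipschitz field $Y'$ associated with $Y$. By Gronwall's lemma,
\[
|\phi^X_\tau(y)-\phi^{X'}_\tau(y)|\le C\int_0^\tau\one_{\mathcal D}(\phi^X_r(y))\,dr
\]
whenever the trajectory of $y$ stays in $Q$, and likewise for $Y$. The maps $\phi^{X'}_\tau$ and $\phi^{Y'}_h$ are $e^2$-Lipschitz. Together with \eqref{eq:word}, this gives
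\[
\int_{B'}\Big(\big|\phi^X_\tau\circ\phi^Y_h-\phi^{X'}_\tau\circ\phi^{Y'}_h\big|+\big|\phi^Y_h\circ\phi^X_\tau-\phi^{Y'}_h\circ\phi^{X'}_\tau\big|\Big)dx\le C(\tau+h)|\mathcal D| .
\]
Next we claim that
\begin{equation}\label{eq:lip}
\int_{B'}\big|\phi^{X'}_\tau\circ\phi^{Y'}_h-\phi^{Y'}_h\circ\phi^{X'}_\tau\big|\,dx\le C\tau h\int_Q\big|[X',Y']\big|\,dx .
\end{equation}
By mollification we may assume that $X',Y'$ are smooth. The function $\xi_r=D\phi^{X'}_r\,Y'-Y'\circ\phi^{X'}_r$ solves
\[
\partial_r\xi_r=DX'(\phi^{X'}_r)\,\xi_r-[X',Y']\circ\phi^{X'}_r,\qquad\xi_0=0 .
\]
The derivative of $\sigma\mapsto\phi^{Y'}_{h-\sigma}\circ\phi^{X'}_\tau\circ\phi^{Y'}_\sigma(x)$ is obtained by applying $D\phi^{Y'}_{h-\sigma}$ to $\xi_\tau(\phi^{Y'}_\sigma(x))$. So the integrand on the left of \eqref{eq:lip} is at most
\[
e^4\int_0^h\int_0^\tau\big|[X',Y']\big|\big(\phi^{X'}_r\circ\phi^{Y'}_\sigma(x)\big)\,dr\,d\sigma .
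\]
The maps $\phi^{X'}_r\circ\phi^{Y'}_\sigma$ are $e^4$-bi-Lipschitz, and \eqref{eq:lip} follows by a change of variables.

Finally, by locality of the gradient, $[X',Y']=[X,Y]=0$ a.e.\ in $Q\setminus\mathcal D$, while $|[X',Y']|\le C(\tau^{-1}+h^{-1})$ a.e. Inserting this in \eqref{eq:lip} completes the proof.
\end{proof}

We now subdivide the rectangle $[0,t]\times[0,s]$. For $k\ge0$ let
\[
\tau_k=t\,2^{-\lfloor k/p\rfloor},\qquad h_k=s\,2^{-(k-\lfloor k/p\rfloor)},\qquad a_k=\phi^X_{\tau_k},\qquad b_k=\phi^Y_{h_k},
\]
and $E_k=|a_k\circ b_k-b_k\circ a_k|$. Since $\frac1p+\frac1q=1$,
\begin{equation}\label{eq:scales}
C^{-1}2^{-k/p}\le\tau_k\le C2^{-k/p},\qquad C^{-1}2^{-k/q}\le h_k\le C2^{-k/q}.
\end{equation}
In passing from $k$ to $k+1$, exactly one of the two times is halved. We put $(Z_k,\ell_k)=(X,\tau_{k+1})$ if it is the first one, and $(Z_k,\ell_k)=(Y,h_{k+1})$ otherwise. We also put $c_k=\phi^{Z_k}_{\ell_k}$ and $g_k=g_{Z_k}$. For a function $g\ge0$ we define
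\[
I_k[g](x)=\int_0^{\ell_k}\Big(g\big(\phi^{Z_k}_r\circ a_{k+1}\circ b_{k+1}(x)\big)+g\big(\phi^{Z_k}_r\circ b_{k+1}\circ a_{k+1}(x)\big)\Big)dr .
\]

\begin{lemma}\label{lem:recursion}
For every $k$, we have $E_k\le e^{I_k[g_k]}E_{k+1}+E_{k+1}\circ c_k$ a.e.\ in $B'$.
\end{lemma}

\begin{proof}
Suppose that $Z_k=X$, the other case being symmetric. With $a=a_{k+1}=c_k$ and $b=b_{k+1}=b_k$,
\[
E_k(x)=|aab(x)-baa(x)|\le|a(ab(x))-a(ba(x))|+E_{k+1}(a(x)).
\]
By \eqref{eq:maximal} and Gronwall's lemma, the first term on the right is at most $e^{I_k[g_k](x)}E_{k+1}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
By Proposition \ref{prop:necessary}, we only have to show that $E_0=0$ a.e.\ in $B$. Consider $\varepsilon\in(0,1/2)$ so small that $p(1-\varepsilon)\ge\frac{1+p}2$ and $q(1-\varepsilon)\ge\frac{1+q}2$, and put
\[
\omega(\varepsilon)=\varepsilon\int_{\R^n}\Big(g_X^{p(1-\varepsilon)}+g_Y^{q(1-\varepsilon)}\Big)dx,\qquad N=\lfloor1/\varepsilon\rfloor .
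\]
By \eqref{eq:grand} and the maximal inequality, $\liminf_{\varepsilon\to0}\omega(\varepsilon)=0$. Let $m=\max\{p,q\}$, and fix $\delta=\delta(m)>0$ with $e^{2\delta}<2^{1/m}$.

Let $\mathcal W_k$ be the family of the $2^k$ words $c_{k-1}^{\,i_{k-1}}\circ\dots\circ c_0^{\,i_0}$, indexed by $i\in\{0,1\}^k$. They have duration at most $t+s$, so they map a.e.\ point of $B$ into $B'$. Set
\[
g_k^\sharp=g_k\one_{\{g_k>\delta/(2\ell_k)\}},\qquad S=\sum_{k=0}^{N-1}\sum_{w\in\mathcal W_k}I_k[g_k^\sharp]\circ w .
\]
Since $I_k[g_k]\le\delta+I_k[g_k^\sharp]$, iterating Lemma \ref{lem:recursion} gives
\begin{equation}\label{eq:tree}
E_0\le e^{\delta N+S}\sum_{w\in\mathcal W_N}E_N\circ w\qquad\text{a.e.\ in }B .
\end{equation}

We first estimate $S$. By \eqref{eq:word},
\[
\int_BS\,dx\le C\sum_{k=0}^{N-1}2^k\ell_k\int_{\R^n}g_k^\sharp\,dx .
\]
By \eqref{eq:scales}, the indices with $Z_k=X$ contribute at most
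\[
C\int_{\R^n}g_X\sum_{k<N,\ 2^{k/p}\le Cg_X}2^{k(p-1)/p}\,dx\le C\int_{\R^n}g_X\min\{g_X,2^{N/p}\}^{p-1}dx\le C\,2^{N\varepsilon}\int_{\R^n}g_X^{p(1-\varepsilon)}dx .
\]
The indices with $Z_k=Y$ are estimated in the same way. As $N\varepsilon\le1$ and $1/\varepsilon\le2N$, we obtain $\int_BS\,dx\le CN\omega(\varepsilon)$. Hence
\begin{equation}\label{eq:bad}
|B\cap\{S>\delta N\}|\le C\omega(\varepsilon).
\end{equation}

Next we apply Lemma \ref{lem:short} with $\tau=\tau_N$ and $h=h_N$. By Chebyshev's inequality and \eqref{eq:scales},
\[
|\mathcal D|\le C2^{-N(1-\varepsilon)}\varepsilon^{-1}\omega(\varepsilon)\le CN2^{-N}\omega(\varepsilon).
\]
Therefore \eqref{eq:tree} and \eqref{eq:word} give
\[
\int_{B\cap\{S\le\delta N\}}E_0\,dx\le Ce^{2\delta N}2^N\int_{B'}E_N\,dx\le CN\big(e^{2\delta}2^{-1/m}\big)^N\omega(\varepsilon)\le C\omega(\varepsilon).
\]
Since $E_0\le2V(t+s)$, this and \eqref{eq:bad} yield $\int_BE_0\,dx\le C\omega(\varepsilon)$. We conclude by letting $\varepsilon\to0$ along a suitable sequence.
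\end{proof}

\section{H\"older vector fields in dimension three}\label{S:example}

It suffices to prove Theorem \ref{thm:example} for $n=3$, since we can add variables on which the fields neither act nor depend. We write points of $\R^3$ as $(y,z)\in\R^2\times\R$, and $G_*W=(DG\,W)\circ G^{-1}$ denotes the push-forward of a field $W$ under a diffeomorphism $G$. As $\frac1p+\frac1q>1$, we can fix $a,b\in(0,1)$ with
\begin{equation}\label{eq:ab}
a+b=1,\qquad ap<1,\qquad bq<1 .
\end{equation}

\subsection{An anisotropic double cover}

\begin{lemma}\label{lem:model}
There are smooth divergence-free fields $X_0,Y_0$ on $\R^2\setminus\{0\}$, with $[X_0,Y_0]=0$, such that:
\begin{enumerate}
\item they are bounded with bounded derivatives outside every neighbourhood of $0$;
\item $X_0(\delta y)=\delta^{1-2a}X_0(y)$ and $Y_0(\delta y)=\delta^{1-2b}Y_0(y)$ for $0<|y|<2$ and $0<\delta\le1$;
\item their flows are defined for all times outside a null set and preserve $\Leb^2$, and for all $t,s>0$ we have $\phi^{X_0}_t\circ\phi^{Y_0}_s\ne\phi^{Y_0}_s\circ\phi^{X_0}_t$ on a nonempty open set.
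\end{enumerate}
\end{lemma}

\begin{proof}
Take $\kappa\in C^\infty(0,\infty)$ equal to $(a-b)\log\rho$ for $\rho\le2$ and constant for $\rho\ge3$, with $|\rho\kappa'|\le|a-b|<1$. The equation
\[
\omega+\tfrac12\rho\kappa'(\rho)\sin2\omega=2\theta
\]
defines a smooth function $\omega(\rho,\theta)$, increasing in $\theta$, with $\omega(\rho,\theta+2\pi)=\omega(\rho,\theta)+4\pi$. Put
\[
U(\rho e^{i\theta})=(U_1,U_2)=\big(\rho e^{\kappa}\cos\omega,\ \rho e^{-\kappa}\sin\omega\big).
\]
The functions $\rho e^{\pm\kappa}$ increase from $0$ to $\infty$, so $U$ is a two-sheeted covering of $\R^2\setminus\{0\}$ by itself. Moreover
\[
dU_1\wedge dU_2=\rho\,(1+\rho\kappa'\cos2\omega)\,d\rho\wedge d\omega=2\rho\,d\rho\wedge d\theta,
\]
that is, $\det DU=2$. Hence $X_0=(DU)^{-1}e_1$ and $Y_0=(DU)^{-1}e_2$ are divergence-free and have vanishing bracket.

For $|y|\ge3$ the map $U$ is $1$-homogeneous, which gives (1). For $|y|<2$ we have $U(\delta y)=\diag(\delta^{2a},\delta^{2b})U(y)$, which gives (2). The flows are the lifts through $U$ of the horizontal and vertical translations. They preserve $\Leb^2$, and they are defined for all times when $U(y)$ is off the coordinate axes. If $U(y)\in(-t,0)\times(-s,0)$, the boundary of $U(y)+[0,t]\times[0,s]$ winds once around $0$. Its lift is then not closed, which gives (3).
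\end{proof}

When $a\neq b$, one of these two fields is unbounded, in agreement with Corollary \ref{cor:plane}. Viewed on $\R^3$, they are singular along the $z$-axis. We shall push them forward by a volume-preserving map which strongly contracts the $y$-directions near this axis.

\subsection{Folding a tube}
The next lemma folds a strip of fixed width into a very long and thin one, with bounded distortion. Constants are called \emph{absolute} if they do not depend on the stretching factor $\lambda$, nor on $p,q,\alpha$.

\begin{lemma}\label{lem:snake}
There are absolute constants $\eta_0\in(0,1/2)$ and $K_0\ge1$ with the following property. For arbitrarily large $\lambda$ there is a smooth family $(f_\theta)_{\theta\in[0,1]}$ of area-preserving diffeomorphisms of the $(u,z)$-plane, all commuting with a nontrivial translation in $z$, such that $f_0=\id$, $f_\theta=\id$ on $\{|u|\ge1/2\}$, and
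\[
\big\|Df_1\,\diag(\lambda,\lambda^{-1})\big\|\le K_0\qquad\text{on }\{|u|\le\eta_0\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a serpentine curve.} Fix a smooth, odd, nondecreasing function $w_0$ with $w_0(\sigma)=\sigma$ for $|\sigma|\le1/2$ and $w_0=1$ on $[1,\infty)$. For $m\ge4$, define $w$ by $w=w_0$ on $[-m/2,m/2]$ and $w(\sigma+m)=-w(\sigma)$. Let $\vartheta=(\frac\pi2-\frac1m)w$, and let $\gamma=(\gamma_1,\gamma_2)$ be a curve with
\[
\gamma'=(\sin\vartheta,\cos\vartheta),\qquad\gamma_1(\sigma+m)=-\gamma_1(\sigma).
\]
Then $|\gamma_1|\le m/2$ and $\gamma(\sigma+2m)=\gamma(\sigma)+(0,\ell)$, where $\ell=\int_0^{2m}\cos\vartheta\,d\sigma\in[1,6]$. The curve is the graph $u=\varphi(z)$ of a smooth function with $\varphi(z+\ell/2)=-\varphi(z)$ and $|\varphi'|\le\cot(1/m)\le m$. The functions $\vartheta'$ and $\vartheta''$ are bounded by absolute constants.

We claim that, for an absolute $c>0$,
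\begin{equation}\label{eq:chord}
|\gamma(\sigma)-\gamma(\tilde\sigma)|\ge c\min\{1,|\sigma-\tilde\sigma|\}.
\end{equation}
Let $\sigma<\tilde\sigma$. If $[\sigma,\tilde\sigma]$ contains one of the intervals $[jm-\frac14,jm+\frac14]$, $j\in\mathbb Z$, then $\gamma_2(\tilde\sigma)-\gamma_2(\sigma)\ge\frac12\cos\frac\pi8$. Otherwise $[\sigma,\tilde\sigma]\subset(jm-\frac14,(j+1)m+\frac14)$ for some $j$. There $\vartheta$ ranges in an interval of length at most $5\pi/8$, so $|\gamma(\tilde\sigma)-\gamma(\sigma)|\ge(\tilde\sigma-\sigma)\cos\frac{5\pi}{16}$. This proves \eqref{eq:chord}.

\smallskip
\emph{Step 2: area-preserving tubular coordinates.} Let $\mathbf n=(\cos\vartheta,-\sin\vartheta)$. The map $(\nu,\sigma)\mapsto\gamma(\sigma)+\nu\mathbf n(\sigma)$ has Jacobian $1-\nu\vartheta'$. It is injective on $\{|\nu|\le\nu_0\}$ for a small absolute $\nu_0$. Indeed, if $(\nu,\sigma)$ and $(\tilde\nu,\tilde\sigma)$ have the same image, then \eqref{eq:chord} gives $|\sigma-\tilde\sigma|\le2\nu_0/c$. Taking the component along $\gamma'(\sigma)$, we find $|\sigma-\tilde\sigma|\le C\nu_0|\sigma-\tilde\sigma|$. Hence $\sigma=\tilde\sigma$ and $\nu=\tilde\nu$.

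For a small absolute $u_0>0$ and $|u|<u_0$, let $\nu(u,\sigma)$ be the solution of $\nu-\frac12\vartheta'(\sigma)\nu^2=u$ with $|\nu|\le2|u|$. Then
\[
e(u,\sigma)=\gamma(\sigma)+\nu(u,\sigma)\mathbf n(\sigma)
\]
is an area-preserving embedding of the strip $\Sigma=\{|u|<u_0\}$, and $\|De\|\le K_0$ with $K_0\geq1$ absolute. We now set
\[
\lambda=\frac{2m}\ell\in\Big[\frac m3,2m\Big],\qquad\hat e(u,z)=\lambda^{-1}e(u,\lambda^2z),\qquad\hat\varphi(z)=\lambda^{-1}\varphi(\lambda z).
\]
The embedding $\hat e$ preserves area, commutes with the translation by $(0,\ell/\lambda)$, and satisfies
\[
\big\|D\hat e\,\diag(\lambda,\lambda^{-1})\big\|=\|De\|\le K_0 .
\]
It maps the axis $\{u=0\}$ onto the graph of $\hat\varphi$. This function is $\ell/\lambda$-periodic with zero mean, $|\hat\varphi|\le3/2$ and $|\hat\varphi'|\le m$.

\smallskip
\emph{Step 3: a path of embeddings.} Let $S_\theta(u,z)=(u+\theta\hat\varphi(z),z)$ and $g=(g_1,g_2)=S_1^{-1}\circ\hat e$. Then $g$ maps the axis onto itself, and
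\[
|g_1(u,z)|\le(1+m)\,|\hat e(u,z)-\hat e(0,z)|\le12|u| .
\]
Let $\psi(z)=g_2(0,z)$, which is increasing. Since $\det Dg=1$, we have $\partial_ug_1(0,z)=1/\psi'(z)$, so $\psi'\ge1/12$. Put $\psi_\theta(z)=(1-\theta)z+\theta\psi(z)$ and consider the two paths
\[
\theta\mapsto\Big(\frac u{\psi_\theta'(z)},\ \psi_\theta(z)\Big),\qquad\theta\mapsto\Big(\frac{g_1(\theta u,z)}\theta,\ g_2(\theta u,z)\Big),\qquad\theta\in[0,1].
\]
The second extends smoothly to $\theta=0$, where it equals the endpoint of the first. Concatenating and reparametrizing them, we obtain a smooth path $h_\theta$ of area-preserving embeddings of $\Sigma$, from the inclusion to $g$. Each $h_\theta$ commutes with the translation by $(0,\ell/\lambda)$, maps the axis onto itself, and takes values in $\{|u|\le12u_0\}$.

\smallskip
\emph{Step 4: extension to the plane.} On the simply connected set $h_\theta(\Sigma)$, the field $(\partial_\theta h_\theta)\circ h_\theta^{-1}$ is divergence-free and tangent to the axis. It is therefore $\nabla^\perp H_\theta$ for a unique $H_\theta$ vanishing on the axis, and by uniqueness $H_\theta$ is periodic in $z$. Take a function $\chi=\chi(u)\in C_c^\infty(-u_0,u_0)$ equal to $1$ near $[-u_0/2,u_0/2]$. Extended by zero, $(\chi\circ h_\theta^{-1})H_\theta$ is a smooth time-dependent Hamiltonian, periodic in $z$ and supported in $\{|u|\le12u_0\}$. Its flow $\tilde h_\theta$ agrees with $h_\theta$ on $\{|u|\le u_0/2\}$.

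Similarly, $S_\theta$ is the Hamiltonian flow of a primitive of $-\hat\varphi$, which is periodic. We multiply this primitive by a cut-off in $u$, equal to $1$ for $|u|\le12u_0+2$ and to $0$ for $|u|\ge R_0=12u_0+3$. The resulting flow $\tilde S_\theta$ agrees with $S_\theta$ on $\{|u|\le12u_0\}$.

The maps $\tilde f_\theta=\tilde S_\theta\circ\tilde h_\theta$ are the identity for $|u|\ge R_0$, and $\tilde f_1=\hat e$ on $\{|u|\le u_0/2\}$. Thus $f_\theta(x)=\tilde f_\theta(2R_0x)/(2R_0)$ has the required properties, with $\eta_0=u_0/(4R_0)$.
\end{proof}

Folding once in each of the two directions $y_1,y_2$, we obtain the three-dimensional version.

\begin{lemma}\label{lem:tube}
Let $K=K_0^2$. For arbitrarily large $\lambda$ there is a smooth volume-preserving diffeomorphism $F$ of $\R^3$ with the following properties. It is the identity outside $[-\frac34,\frac34]^2\times\R$. The maps $F-\id$ and $F^{-1}-\id$ are bounded with all their derivatives. On $[-\eta_0,\eta_0]^2\times\R$, the matrix $DF\,\diag(\lambda,\lambda,\lambda^{-2})$ and its inverse have norm at most $K$.
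\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty((-\frac34,\frac34),[0,1])$ be equal to $1$ on $[-\frac12,\frac12]$. Let $F^1$ apply $f_{\chi(y_2)}$ to the variables $(y_1,z)$, keeping $y_2$ fixed. Let $F^2$ apply $f_{\chi(y_1)}$ to $(y_2,z)$, keeping $y_1$ fixed. With $\Lambda=\diag(1,1,\lambda)$, set
\[
F=F^1\circ\Lambda^{-1}\circ F^2\circ\Lambda .
\]
The maps $F^1$ and $F^2$ preserve volume, are the identity outside $[-\frac34,\frac34]^2\times\R$, and commute with a translation in $z$. This gives all the properties but the last.

If $|y_1|,|y_2|\le\eta_0$, then $\Lambda^{-1}F^2\Lambda$ keeps $y_1$ fixed and keeps $|y_2|<1/2$. So both cut-offs are identically $1$ near the points where they are evaluated. In particular $DF^2$ commutes with $\diag(\lambda,1,1)$, and
\[
DF\,\diag(\lambda,\lambda,\lambda^{-2})=\Big[DF^1\diag(\lambda,1,\lambda^{-1})\Big]\Big[DF^2\diag(1,\lambda,\lambda^{-1})\Big].
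\]
Each factor consists of a $1\times1$ block equal to $1$ and a $2\times2$ block with determinant $1$ and norm at most $K_0$. Hence each factor and its inverse have norm at most $K_0$.
\end{proof}

\subsection{The iteration}
We fix the parameters in the following order. Since $K$ is absolute, by \eqref{eq:ab} we can choose $\eta\in(0,\eta_0)$ such that
\begin{equation}\label{eq:eta}
K^{2p}\eta^{2-2ap}<1,\qquad K^{2q}\eta^{2-2bq}<1 .
\end{equation}
Then we take $\lambda$ and $F$ as in Lemma \ref{lem:tube}, with $\lambda$ so large that $r=\eta/\lambda$ satisfies
\begin{equation}\label{eq:lambda}
Kr\le\tfrac12,\qquad\eta^{-2}K^2(Kr)^{1-\alpha}<1 .
\end{equation}
From now on, the constants $C$ may depend on all these choices, but not on the index $k$. Let
\[
\mathcal C=(-1,1)^2\times\R,\qquad T=\diag(\eta,\eta,\eta\lambda^{-3}),\qquad G=F\circ T .
\]
Then $G(\mathcal C)\subset F(\mathcal C)=\mathcal C$. Since $T=r\diag(\lambda,\lambda,\lambda^{-2})$, Lemma \ref{lem:tube} gives
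\begin{equation}\label{eq:G}
\|DG\|\le Kr,\qquad\|(DG)^{-1}\|\le K/r\qquad\text{on }\mathcal C .
\end{equation}

\begin{proposition}\label{prop:Psi}
The maps $\Psi_k=G^k\circ T^{-k}$ are eventually independent of $k$ near each point of $\{y\ne0\}$. Their limit $\Psi$ is a volume-preserving diffeomorphism from $\{y\ne0\}$ onto $\R^3\setminus\Gamma$, where $\Gamma=\bigcap_kG^k(\mathcal C)$, and $\Psi\circ T=G\circ\Psi$. Moreover, for every $R>0$,
\begin{equation}\label{eq:volume}
|G^k(\mathcal C)\cap B_R|\le C_R\,\eta^{2k}.
\end{equation}
In particular, $\Gamma$ is a closed null set.
\end{proposition}

\begin{proof}
We have $\Psi_0=\id$ and $\Psi_{k+1}=\Psi_k\circ(T^kFT^{-k})$. The map $T^kFT^{-k}$ preserves volume, and it is the identity outside $T^k(\mathcal C)=(-\eta^k,\eta^k)^2\times\R$. So each $\Psi_k$ is a volume-preserving diffeomorphism of $\R^3$, and $\Psi_j=\Psi_k$ outside $T^k(\mathcal C)$ for $j\ge k$. It follows that $\Psi$ maps $\R^3\setminus T^k(\mathcal C)$ bijectively onto $\R^3\setminus G^k(\mathcal C)$. This proves that $\Psi$ is a volume-preserving diffeomorphism onto $\R^3\setminus\Gamma$, which is therefore open. The conjugacy follows from $\Psi_{k+1}\circ T=G\circ\Psi_k$.

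As $\mathcal C$ is convex and $G(\mathcal C)\subset\mathcal C$, \eqref{eq:G} shows that $G^k$ is $2^{-k}$-Lipschitz on $\mathcal C$. For $x=T^kx'$ with $x'\in\mathcal C$, we thus have
\[
|\Psi_{k+1}(x)-\Psi_k(x)|=|G^k(F(x'))-G^k(x')|\le2^{-k}\|F-\id\|_\infty ,
\]
and the difference vanishes for all other $x$. Hence $|\Psi_k-\id|\le C$, and
\[
|G^k(\mathcal C)\cap B_R|=|T^k(\mathcal C)\cap\Psi_k^{-1}(B_R)|\le|T^k(\mathcal C)\cap B_{R+C}|\le C_R\,\eta^{2k}.\qedhere
\]
\end{proof}

All the ingredients of the counterexample are now in place.

\begin{proof}[Proof of Theorem \ref{thm:example}]
We regard $X_0,Y_0$ as fields on $\{y\neq0\}\subset\R^3$, independent of $z$ and with zero $z$-component. On $\R^3\setminus\Gamma$ we define
\[
X=\Psi_*X_0,\qquad Y=\Psi_*Y_0 .
\]
There they are smooth and divergence-free, and $[X,Y]=0$.

We prove the regularity of $X$ across $\Gamma$. The argument for $Y$ is the same, with $(b,q)$ in place of $(a,p)$. Take $\zeta\in C^\infty_c((-1,1)^2)$ equal to $1$ near $0$, and set $\zeta_k(y)=\zeta(\eta^{-k}y)-\zeta(\eta^{-k-1}y)$. Then $(1-\zeta)+\sum_{k\ge0}\zeta_k=1$ for $y\ne0$. By Lemma \ref{lem:model}(2),
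\[
\zeta_kX_0=\eta^{-2ak}\,(T^k)_*(\zeta_0X_0).
\]
Put $W_{\rm out}=\Psi_*((1-\zeta)X_0)$ and $W=\Psi_*(\zeta_0X_0)$. On the supports of $1-\zeta$ and $\zeta_0$, the map $\Psi$ coincides with a fixed $\Psi_j$. So these two fields, extended by zero to $\Gamma$, are smooth and bounded on $\R^3$ with bounded gradient, and $W$ is supported in $\mathcal C$. Since $\Psi\circ T^k=G^k\circ\Psi$,
\begin{equation}\label{eq:series}
X=W_{\rm out}+\sum_{k\ge0}\eta^{-2ak}W_k\quad\text{on }\R^3\setminus\Gamma,\qquad\text{where }W_k=(G^k)_*W .
\end{equation}
Each $W_k$ is smooth on $\R^3$ and supported in $G^k(\mathcal C)\subset\mathcal C$. From $W_{k+1}=G_*W_k$, \eqref{eq:G} and the boundedness of $D^2G$, we get
\[
\|W_{k+1}\|_\infty\le Kr\|W_k\|_\infty,\qquad\|DW_{k+1}\|_\infty\le K^2\|DW_k\|_\infty+C\|W_k\|_\infty .
\]
As $Kr\le1/2$ and $K\ge1$, it follows that
\[
\|W_k\|_\infty\le C(Kr)^k,\qquad\|DW_k\|_\infty\le CK^{2k}.
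\]
By interpolation and by \eqref{eq:volume},
\[
\|\eta^{-2ak}W_k\|_{C^{0,\alpha}(\R^3)}\le C\big(\eta^{-2}K^2(Kr)^{1-\alpha}\big)^k,\qquad
\int_{B_R}|\eta^{-2ak}DW_k|^p\,dx\le C_R\big(K^{2p}\eta^{2-2ap}\big)^k .
\]
By \eqref{eq:eta} and \eqref{eq:lambda}, the series \eqref{eq:series} converges in $C^{0,\alpha}(\R^3)$ and in $W^{1,p}_\loc(\R^3)$. So $X$ extends to a bounded field in $C^{0,\alpha}\cap W^{1,p}_\loc$, and likewise $Y$ extends to a bounded field in $C^{0,\alpha}\cap W^{1,q}_\loc$. Since $\Gamma$ is negligible, $\dive X=\dive Y=0$ and $[X,Y]=0$ hold a.e., hence in the sense of distributions.

Finally, the maps $\Psi\circ\phi^{X_0}_t\circ\Psi^{-1}$ are defined for all times outside a null set, they preserve $\Leb^3$, and their trajectories are integral curves of $X$. By Theorem \ref{thm:RLF} they are the RLF of $X$, and similarly for $Y$. Lemma \ref{lem:model}(3) now shows that, for all $t,s>0$, the maps $\phi^X_t\circ\phi^Y_s$ and $\phi^Y_s\circ\phi^X_t$ differ at a.e.\ point of a nonempty open set.
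\end{proof}

\end{document}
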